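\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,algorithm,algpseudocode}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\newcommand{\CPre}{\mathrm{CPre}}
\newcommand{\Good}{\mathrm{Good}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Spine}{\mathsf{Spine}}
\newcommand{\Loops}{\mathrm{Loops}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Qc}{\mathrm{Q}}
\newcommand{\game}{\mathfrak{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lab}[1]{\langle #1\rangle}

\begin{document}
\title{Rabin Games and the Limits of Quantum Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a quantum algorithm for Rabin and Streett games with $n$ vertices and $k$ colours that takes time $(k!)^{1/2+\eps}\,n^{O(\log n)}$, for every $\eps>0$, and polynomial space. Whenever $\log n=o(\sqrt{k\log k})$, this halves the exponent in the $(k!)^{1+o(1)}\poly(n)$ bound of Majumdar, Sa\u{g}lam and Thejaswini. We also prove that the quasi-polynomial factor is necessary: no quantum algorithm that reads the game through its controllable predecessor operator solves it with $(k!)^{1-\eps}\,n^{o(\log n)}$ queries. In this model, the exponent of $k!$ therefore jumps from $1/2$ to $1$ as $\log n$ crosses $\sqrt{k\log k}$. Among algorithms that are polynomial in $n$, the exponent achieved by colourful universal trees is optimal even for quantum computers.

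The algorithm searches for long stretches of the heavy path of a winning region, and checks each stretch with polynomially many heavy recursive calls. The lower bound uses cover-free codes to pack a composition of $(k!)^{1-\eps}$ subproblems into a small game, in such a way that solving one subproblem never spoils another.
\end{abstract}

\section{Introduction}

In a \emph{Rabin game}, Controller and Environment move a token forever through a finite graph. Each vertex declares some colours \emph{good} and some colours \emph{bad}. Controller wins if one of the colours is good infinitely often and bad only finitely often. The condition comes from Rabin's work on tree automata~\cite{Rab69}. Its complement, the Streett condition, expresses strong fairness, and solving such games is the final step of automata-based reactive synthesis.

Emerson and Jutla~\cite{EJ99} proved that deciding the winner is NP-complete. For games with $n$ vertices, $m$ edges and $k$ colours, a series of algorithms~\cite{EJ99,PR89,KV98,Hor05} led to the $O(mn^{k+1}k\,k!)$ bound of Piterman and Pnueli~\cite{PP06}. Calude et al.~\cite{CJKLS22} removed $k$ from the exponent of $n$. Majumdar, Sa\u{g}lam and Thejaswini~\cite{MST24} then merged the measures of Klarlund and Kozen~\cite{KK91} and the universal trees of Jurdzi\'nski and Lazi\'c~\cite{JL17} into \emph{colourful universal trees}. This gave time $\tilde O(mn(k!)^{1+o(1)})$ and polynomial space.

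Universal trees have since been carried over to Streett and Emerson--Lei conditions~\cite{HJP26}. There are also algorithms that are singly exponential in $n$~\cite{LKX24} (see also~\cite{DV26}), which are preferable only when $n=O(k\log k)$. The polynomial-time algorithms recently announced for parity games~\cite{Poly26} do not lower the dependence on $k$, because the standard translation to a parity game multiplies the number of vertices by at least $k!$.

The Exponential Time Hypothesis rules out time $2^{o(k\log k)}\poly(n)$~\cite{CJKLS22,CPPST24}, but it does not determine the exponent of $k!$. The authors of~\cite{MST24} ask whether this exponent can be brought below $1$, if only on special classes of games. They show that smaller universal trees cannot achieve this.

Quantum search is a natural candidate. The hard instances of Casares et al.~\cite{CPPST24} ask for one permutation of the colours that satisfies a list of constraints, and Grover's algorithm~\cite{Gro96} finds it in about $\sqrt{k!}$ steps. A general Rabin game, however, is not a search for one permutation. A winning strategy is organised along a tree, and may use a different permutation at each of up to $n$ leaves. Searching for the whole tree is too expensive. Searching for one colour at a time gains nothing at a node where a constant fraction of the colours succeeds. We know of no earlier quantum algorithm or lower bound for Rabin games.

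\paragraph{Our Contribution.}
We determine when quantum search can lower the exponent of $k!$, and by how much.

Our first result is a quantum algorithm that solves Rabin games in polynomial space and time
\[
\sqrt{k!}\cdot(nk)^{O(\sqrt{k\log k}+\log n)}\;\le\;(k!)^{1/2+\eps}\,n^{O(\log n)}
\]
(Theorem~\ref{thm:upper}). This is $(k!)^{1/2+o(1)}$ whenever $\log n=o(\sqrt{k\log k})$. That range includes the games of size polynomial in $k$, on which the lower bound of~\cite{CPPST24} is proved. The algorithm splits a winning region into one heavy and two light parts. This idea underlies universal trees~\cite{JL17,MST24} and the recursive algorithms of Parys~\cite{Par19} and Lehtinen et al.~\cite{LPSW22}. The new step is to guess a long stretch of the heavy path at once, and to merge the fixpoints along it into a single one.

Our second result is that the factor $n^{O(\log n)}$ cannot be avoided by \emph{symbolic} algorithms, which access the moves only through the controllable predecessor operator. For every $\eps>0$, such an algorithm needs $(k!)^{1-\eps}$ quantum queries on games with only $2^{O(\sqrt{k\log k})}$ vertices (Theorem~\ref{thm:lower}). In particular, no symbolic quantum algorithm runs in time $(k!)^{1-\eps}\poly(n)$. The proof embeds a composed Boolean function into a Rabin game. It combines the order gadget of~\cite{CPPST24}, the codes of Kautz and Singleton~\cite{KS64}, and a query lower bound of Belovs and \v{S}palek~\cite{BS13}. The two results meet at the same threshold (Corollary~\ref{cor:threshold}).

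We do not improve the classical running time. The algorithm applies both to symbolic and to explicitly given games. The lower bound is unconditional only for symbolic algorithms, and for explicit games we prove a reduction (Remark~\ref{rem:explicit}).

\section{Preliminaries}

We write $[M]$ for $\{1,\dots,M\}$, take logarithms to base $2$, and assume $n,k\ge2$.

\paragraph{Rabin Games.}
It is convenient to let both players act in every round. A \emph{Rabin game} has a set $V$ of $n$ vertices, a start vertex $v_0$, and a set $C$ of $k$ colours. Every vertex has a set of good colours, a set of bad colours, and a nonempty family of nonempty subsets of $V$, called its \emph{moves}. When the token is at $v$, Controller picks a move of $v$, and Environment places the token on a vertex of that move.

Let $\Good(c)$ and $\Bad(c)$ be the sets of vertices at which $c$ is good and bad. A play \emph{satisfies the Rabin condition with $c$} if it visits $\Good(c)$ infinitely often and $\Bad(c)$ finitely often. Controller wins the play if this holds for some $c\in C$.

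The turn-based games of~\cite{MST24} are a special case: a vertex of Controller has one singleton move per successor, and a vertex of Environment has a single move. Conversely, our games become turn-based if we add an uncoloured vertex for each move, although there may be exponentially many moves.

A \emph{positional strategy} $\sigma$ fixes a move $\sigma(v)$ at each vertex. Its \emph{graph} has an edge from $v$ to every vertex of $\sigma(v)$.

\begin{fact}[\cite{EJ99,Kla94}]\label{fact:positional}
Controller has a positional strategy that wins from every vertex from which she can win.
\end{fact}

\paragraph{Symbolic Algorithms.}
For $X\subseteq V$, let $\CPre(X)$ be the set of vertices that have a move contained in $X$. A \emph{symbolic} algorithm is given $V$, $v_0$ and the colouring, and learns about the moves only by querying $\CPre$. This is the interface of fixpoint algorithms such as that of~\cite{PP06}, and it is analogous to the black-box model of Parys~\cite{Par13}.

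The lifting algorithm of~\cite{MST24} can be run in this model, because one query decides whether a vertex is consistent with the current measure. Advancing inconsistent vertices by one tree node at a time solves the game with $(k!)^{1+o(1)}\poly(n)$ queries.

\paragraph{Quantum Algorithms.}
Our quantum algorithms err with probability at most $1/3$. A symbolic one may apply the map $|X,Y\rangle\mapsto|X,Y\oplus\CPre(X)\rangle$, and its time is the number of gates and queries. For an explicit turn-based game, $\CPre$ has a circuit of size $O(m)$, so our time bounds carry over without quantum random access memory.

We use search in the following standard form. It follows from~\cite{Gro96,BBHT98} by binary search, majority voting and uncomputation~\cite{BBBV97}.

\begin{fact}\label{fact:search}
Given reversible access to a predicate on $[M]$, one can implement, with error at most $\eta$ in norm, the map that adds its least solution (or $0$ if there is none) to an output register and returns all work qubits to zero. This takes $\sqrt M\cdot\poly(\log M,\log\frac1\eta)$ gates and evaluations of the predicate, and $\poly(\log M,\log\frac1\eta)$ qubits.
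\end{fact}

We write $\Qc(f)$ for the bounded-error quantum query complexity of $f$. Let $f$ be a partial Boolean function of $M$ bits. Its $d$-fold composition $f^d$ places the input bits at the leaves of the complete $M$-ary tree of depth $d$ and applies $f$ at every inner node. It is defined when all these applications are defined.

The general adversary bound equals $\Qc$ up to a constant factor. For a composition of partial Boolean functions, it is at least the product of the two bounds~\cite{HLS07,LMRSS11,Kim13}. This gives the next fact.

\begin{fact}\label{fact:compose}
There is an absolute constant $\gamma>0$ such that $\Qc(f^d)\ge\gamma\,(\gamma\Qc(f))^d$ for every partial Boolean function $f$ and every $d\ge1$.
\end{fact}

\begin{fact}[\cite{BS13}]\label{fact:sum}
Fix $s\ge2$. Given $x_1,\dots,x_N\in\mathbb Z/N^s\mathbb Z$, deciding whether $s$ of them, with distinct indices, sum to zero takes $\Omega(N^{s/(s+1)})$ quantum queries.
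\end{fact}

\section{Dominions and their Heavy Parts}\label{sec:dominions}

This section collects the two properties of Rabin games on which the algorithm rests. The first justifies every vertex that the algorithm declares winning. The second ensures that it misses none.

\paragraph{Contexts.}
A \emph{context} is a pair $\Gamma=(K,R)$ of a set of colours $K\subseteq C$ and a \emph{region} $R\subseteq V$. For a target $T\subseteq V$, a play is \emph{$(\Gamma,T)$-winning} if
\begin{itemize}
\item it visits $T$, and all vertices before its first visit lie in $R$; or
\item it stays in $R$ and satisfies the Rabin condition with a colour from $K$.
\end{itemize}
Let $W_\Gamma(T)$ be the set of vertices from which Controller can force such a play. Her winning region in the original game is $W_{(C,V)}(\emptyset)$. For $c\in K$, we put $\Gamma/c=(K\setminus\{c\},\,R\setminus\Bad(c))$.

The next lemma is the soundness half of the fixpoint characterisation in~\cite{PP06}.

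\begin{lemma}\label{lem:sound}
Let $\Gamma=(K,R)$.
\begin{enumerate}
\item[(a)] We have $T\subseteq W_\Gamma(T)$. If $X\subseteq W_\Gamma(T)$, then both $W_\Gamma(X)$ and $R\cap\CPre(X)$ are contained in $W_\Gamma(T)$.
\item[(b)] Let $c\in K$ and $R'=R\setminus\Bad(c)$. If $Y\subseteq W_{\Gamma/c}\bigl(T\cup(R'\cap\Good(c)\cap\CPre(Y))\bigr)$, then $Y\subseteq W_\Gamma(T)$.
\end{enumerate}
\end{lemma}

\paragraph{Dominions.}
A set $D\subseteq R$ is a \emph{$(\Gamma,T)$-dominion} if there is a positional strategy $\sigma$ with two properties. First, $\sigma(v)\subseteq D\cup T$ for all $v\in D$. Second, every infinite path of its graph inside $D$ satisfies the Rabin condition with a colour from $K$. A dominion remains one when $T$ grows. By Fact~\ref{fact:positional}, the winning region of Controller is a $((C,V),\emptyset)$-dominion.

The following lemma is one step of the colourful decomposition of~\cite{MST24}, cut at its median.

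\begin{lemma}\label{lem:split}
Let $p\ge1$, and let $D$ be a $(\Gamma,T)$-dominion with $|D|\le p$. Then $D$ can be partitioned into possibly empty sets $E,H,F$ with $|E|,|F|\le\lfloor p/2\rfloor$, such that $E$ is a $(\Gamma,T)$-dominion, $F$ is a $(\Gamma,T\cup E\cup H)$-dominion, and one of the following holds:
\begin{enumerate}
\item[(i)] $H\subseteq R\cap\CPre(T\cup E)$;
\item[(ii)] for some $c\in K$, we have $H\subseteq(R\setminus\Bad(c))\cap\CPre(T\cup E\cup H)$, and $H\setminus\Good(c)$ is a $\bigl(\Gamma/c,\,T\cup E\cup(H\cap\Good(c))\bigr)$-dominion.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:dominions}. We call $E$ and $F$ the \emph{light} parts and $H$ the \emph{heavy} part. Splitting $H\setminus\Good(c)$ again, and so on, produces a sequence of distinct colours, the \emph{heavy path} of $D$.

\section{A Quantum Algorithm}\label{sec:algorithm}

In this section we describe a deterministic recursion whose only expensive step is a search. We then perform that search quantumly.

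\paragraph{An overview of the algorithm.}
The procedure $\Solve(\Gamma,T,p)$ returns a set of winning vertices that contains every dominion of size at most $p$. It searches for the first $\ell$ colours of a heavy path, where $\ell$ is a parameter fixed below.

Each candidate sequence is checked by $\Spine$. This procedure handles the light parts along the sequence by \emph{light calls}, in which $p$ is halved. It handles what remains at the end of the sequence by a \emph{heavy call}, in which $\ell$ colours have been removed.

Each colour of the sequence contributes a greatest fixpoint $Y_i$. Evaluated one inside another, these fixpoints could need $n^\ell$ heavy calls. Once the sequence is fixed, however, no least fixpoint between them involves the heavy call. We can therefore shrink all the sets $Y_i$ together, with at most $n\ell+1$ heavy calls.

\begin{algorithm}[ht]
\caption{$\Solve(\Gamma,T,p)$, where $\Gamma=(K,R)$}
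\begin{algorithmic}[1]
\State \textbf{if} $p=0$ \textbf{then return} $T$
\State \textbf{if} $K=\emptyset$ \textbf{then return} the least $X\supseteq T$ with $R\cap\CPre(X)\subseteq X$
\State $r\gets\min(\ell,|K|)$;\quad $X\gets T$
\While{some sequence $\vec c$ of $r$ distinct colours of $K$ has $\Spine(\Gamma,X,p,\vec c)\ne X$}
  \State $X\gets\Spine(\Gamma,X,p,\vec c)$ for the lexicographically first such $\vec c$
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Spine(\Gamma,X,p,(c_1,\dots,c_r))$}
\begin{algorithmic}[1]
\State $\Gamma_0\gets\Gamma$ and $\Gamma_i\gets\Gamma_{i-1}/c_i$ for $i\in[r]$; let $R_i$ be the region of $\Gamma_i$
\State $T_0\gets X$;\quad $Y_i\gets V$ for all $i\in[r]$
\Repeat
  \For{$i=0,\dots,r-1$}
    \State $X_i\gets\Solve(\Gamma_i,T_i,\lfloor p/2\rfloor)$ \Comment{light call}
    \State $X_i\gets X_i\cup(R_i\cap\CPre(X_i))$
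    \State $T_{i+1}\gets X_i\cup(R_{i+1}\cap\Good(c_{i+1})\cap\CPre(Y_{i+1}))$
  \EndFor
  \State $Z_r\gets\Solve(\Gamma_r,T_r,p)$ \Comment{heavy call}
  \For{$i=r-1,\dots,0$}
    \State $Y_{i+1}\gets Y_{i+1}\cap Z_{i+1}$
    \State $Z_i\gets\Solve(\Gamma_i,X_i\cup Y_{i+1},\lfloor p/2\rfloor)$ \Comment{light call}
  \EndFor
\Until{this pass has changed none of $Y_1,\dots,Y_r$}
\State \Return $Z_0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:correct}
The output $X$ of $\Solve(\Gamma,T,p)$ satisfies $T\subseteq X\subseteq W_\Gamma(T)$ and contains every $(\Gamma,T)$-dominion of size at most $p$. The loop in $\Solve$ changes $X$ at most $n$ times, and $\Spine$ makes at most $n\ell+1$ passes.
\end{lemma}

\begin{proof}[sketch]
In the last pass, every $Y_i$ satisfies the hypothesis of Lemma~\ref{lem:sound}(b). So $\Spine$ is sound for every sequence. If the sequence begins the heavy path of a dominion, then the successive heavy parts never leave the sets $Y_i$, and the light calls recover the rest. Appendix~\ref{app:algorithm} gives the full proof.\qed
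\end{proof}

\paragraph{Runtime.}
With $j$ colours left, the search ranges over $j!/(j-r)!$ sequences. Along a chain of heavy calls, the square roots of these numbers multiply to $\sqrt{k!}$. Each of the $\lceil k/\ell\rceil$ heavy calls costs a further polynomial factor. A light call may repeat one search, which costs up to $k^{\ell/2}$, but a chain of calls contains at most $\log n+1$ light ones. Appendix~\ref{app:algorithm} makes this precise.

\begin{lemma}\label{lem:cost}
For $1\le\ell\le k$, a symbolic quantum algorithm computes $\Solve((C,V),\emptyset,n)$ with $\poly(n,k)$ qubits in time
\[
\sqrt{k!}\cdot(nk)^{O(k/\ell+\log n)}\cdot k^{\ell(\log n+1)/2}.
\]
\end{lemma}

\begin{theorem}\label{thm:upper}
There is a symbolic quantum algorithm that computes the winning regions of a Rabin or Streett game with $n$ vertices and $k$ colours, using $\poly(n,k)$ qubits and time
\[
\sqrt{k!}\cdot(nk)^{O(\sqrt{k\log k}+\log n)}.
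\]
For every fixed $\eps>0$, this is at most $(k!)^{1/2+\eps}\,n^{O(\log n)}$.
\end{theorem}

\begin{proof}
The winning region of Controller is a dominion of size at most $n$, so by Lemma~\ref{lem:correct} it equals $\Solve((C,V),\emptyset,n)$. Its complement is the winning region for the Streett condition. Lemma~\ref{lem:cost} with $\ell=\lceil\sqrt{k/\log k}\,\rceil$ gives the first bound. For the second, note that for every $\delta>0$,
\[
\log(nk)\sqrt{k\log k}\le\delta k\log k+\tfrac1\delta\log^2(nk),
\qquad
\log^2(nk)\le2\log^2n+2\log^2k .
\]
Since $k\log k=O(\log k!)$, it suffices to take $\delta$ small in terms of $\eps$.\qed
\end{proof}

\section{Small Games that Resist Quantum Search}\label{sec:lower}

We now show that the trade-off in Theorem~\ref{thm:upper} is inherent. We begin with a gadget, adapted from~\cite{CPPST24}, that lets Controller commit to an order on the colours.

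\paragraph{Loops.}
Let $u$ be an uncoloured vertex. For distinct colours $c,c'$, add a vertex $\lab{c>c',u}$ with good colour $c$, bad colour $c'$ and the single move $\{u\}$. For a word $w$ of distinct colours, put
\[
\Loops(w,u)=\{\lab{c>c',u} : c\text{ occurs in }w,\ c'\ne c,\text{ and }c'\text{ does not occur before }c\text{ in }w\}.
\]
A \emph{void move} at $u$ is a set $\{\lab{c>c',u},\lab{c'>c,u}\}$. Void moves have two properties.
\begin{enumerate}
\item[(V1)] A positional strategy that plays a void move at $u$ loses from $u$, because Environment can alternate between its two vertices.
\item[(V2)] If $X$ contains no void move at $u$, then at most one word $w$ of each length has $\Loops(w,u)\subseteq X$. Indeed, if two words first differ in letters $c$ and $c'$, then their loops together contain $\lab{c>c',u}$ and $\lab{c'>c,u}$.
\end{enumerate}
So void moves never help Controller, but they prevent a query from testing many words at once.

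\begin{proposition}\label{prop:grover}
A symbolic quantum algorithm needs $\Omega(\sqrt{k!})$ queries on Rabin games with $k$ colours and at most $k^2$ vertices.
\end{proposition}

\begin{proof}
Let $z$ be a string of bits indexed by the permutations of $C$. Take a single vertex $u$ with its loops. Its moves are the void moves and the sets $\Loops(\pi,u)$ with $z_\pi=1$. Playing $\Loops(\pi,u)$ forever wins, with the first colour of $\pi$ that is good infinitely often. By (V1) and Fact~\ref{fact:positional}, Controller therefore wins if and only if $z\ne0$. By (V2), a query to $\CPre$ can be simulated with two queries to $z$. The claim follows from the lower bound for search~\cite{BBBV97}.\qed
\end{proof}

\paragraph{Pattern Functions.}
To go beyond the square root, we need a function that has small certificates and yet gains almost nothing from quantum queries. Fix a family of $b$-element subsets of $[M]$, called \emph{patterns}. The \emph{pattern function} $f$ maps $z\in\{0,1\}^M$ to $0$ if no pattern consists of ones of $z$, and to $1$ if exactly one does. Otherwise $f(z)$ is undefined.

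\begin{lemma}\label{lem:hard}
For every $\delta>0$ there is $b\ge2$ such that, for all large $M$, some pattern function on $M$ bits with patterns of size $b$ has $\Qc(f)\ge M^{1-\delta}$. Its patterns can be listed in time $\poly(M)$.
\end{lemma}

We derive this from Fact~\ref{fact:sum} in Appendix~\ref{app:lower}. The sum problem plays the same role in the separations of Aaronson, Ben-David and Kothari~\cite{ABK16}.

\paragraph{The Game for a Composed Function.}
Fix a pattern function $f$ with parameters $M$ and $b\ge2$. Fix also integers $d,\ell\ge1$ with $\ell d<k$ and $M\le(k-\ell d)^\ell$. A \emph{node} is a sequence $\nu\in[M]^{\le d}$, and $\preceq$ is the prefix order. The root is the empty sequence, and the leaves are the nodes of length $d$. We regard a pattern as a set of children of any given inner node.

Every node receives a word $w(\nu)$ of $1+\ell|\nu|$ distinct colours. The root receives a fixed colour. The children of $\nu$ receive the first $M$ extensions of $w(\nu)$ by $\ell$ unused colours, in lexicographic order. There are at least $(k-\ell d)^\ell$ such extensions.

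We cannot afford a vertex for each of the $M^d$ leaves, so nodes must share vertices. The difficulty is that a vertex won on behalf of one node stays won for all the others. We therefore represent a node by a \emph{set} of vertices that few other nodes cannot cover~\cite{KS64}. Take a prime $q$ with $d^2Mb^d<q\le2d^2Mb^d$. The \emph{places} are the triples in $\{0,\dots,d\}\times\mathbb F_q\times\mathbb F_q$, and the first component of a place is its \emph{depth}. For $\nu=(\nu_1,\dots,\nu_i)$, put
\[
\code(\nu)=\{(i,\;x,\;\nu_1+\nu_2x+\dots+\nu_ix^{i-1}) : x\in\mathbb F_q\}.
\]
For a set $\Nc$ of nodes, $\code(\Nc)$ is the union of their codes. The codes of two distinct nodes share fewer than $d$ places, and each code has $q$ places. Hence
\begin{equation}\label{eq:cover}
\code(\nu)\subseteq\code(\Nc)\ \text{ and }\ |\Nc|\le dMb^d\quad\text{imply}\quad\nu\in\Nc .
\end{equation}

Let $z\in\{0,1\}^{[M]^d}$. The game $\game_z$ has three kinds of vertices:
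\begin{itemize}
\item the places $u$, which are uncoloured;
\item the loop vertices $\lab{c>c',u}$;
\item the \emph{link vertices} $\lab{c,u}$, with good colour $c$, no bad colour, and the single move $\{u\}$.
\end{itemize}
The start vertex is a fixed place in the code of the root. The moves at a place $u$ are the void moves and the moves of \emph{claims}. A claim at $u$ consists of
\begin{itemize}
\item a node $\nu$ with $u\in\code(\nu)$, such that $z_\nu=1$ if $\nu$ is a leaf; and
\item a pattern $P_\mu$ for each inner node $\mu\preceq\nu$, such that, if $\mu\ne\nu$, the child of $\mu$ on the path to $\nu$ belongs to $P_\mu$.
\end{itemize}
Its move consists of $\Loops(w(\nu),u)$ and the \emph{$\mu$-links} for all inner nodes $\mu\preceq\nu$. The $\mu$-links are the vertices $\lab{c,u'}$ in which $c$ is the last letter of $w(\mu)$ and $u'\in\code(P_\mu)$.

\begin{theorem}\label{thm:embed}
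The game $\game_z$ has $k$ colours and $n=O(k^2d^5M^2b^{2d})$ vertices, and only its moves depend on $z$. Moreover:
\begin{enumerate}
\item If $f^d(z)$ is defined, then Controller wins if and only if $f^d(z)=1$.
\item A query to $\CPre$ can be simulated with $2n$ queries to $z$.
\item Fix $b$. Given the patterns and a circuit $\mathcal Z$ with truth table $z$, one can compute in time $\poly(n,|\mathcal Z|)$ an explicit turn-based Rabin game with $k$ colours and the same winner.
\end{enumerate}
\end{theorem}

\begin{proof}[sketch]
If $f^d(z)=1$, Controller makes the claims of the unique certificate, which has $O(b^d)$ nodes. Conversely, the loops force a winning strategy to deal with the children of a node one after another. Each child uses only the codes of its own certificate. Few codes are therefore in use at any stage, and by~\eqref{eq:cover} they cannot make a false node look true. Item~2 follows from (V2), and item~3 from a monotone circuit for $\CPre$. The full proof is in Appendix~\ref{app:lower}.\qed
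\end{proof}

\begin{theorem}\label{thm:lower}
For every $\eps>0$ there is a constant $a$ such that, for all large $k$, a symbolic quantum algorithm needs $(k!)^{1-\eps}$ queries on Rabin games with $k$ colours and at most $2^{a\sqrt{k\log k}}$ vertices. Consequently, no symbolic quantum algorithm solves all Rabin games with $(k!)^{1-\eps}\,n^{o(\log n)}$ queries.
\end{theorem}

\begin{proof}
We may assume $\eps<1$. Let $\delta=\eps/4$, take $b$ and $f$ from Lemma~\ref{lem:hard}, and put
\[
\ell=\lceil\sqrt{k/\log k}\,\rceil,\qquad d=\lfloor(1-\delta)k/\ell\rfloor,\qquad M=\lfloor\delta k\rfloor^\ell .
\]
Then $M\le(k-\ell d)^\ell$. Both $d$ and $\log M$ are $O(\sqrt{k\log k})$, and hence so is $\log n$. Moreover, $d\log M=(1-\delta-o(1))k\log k$. By Theorem~\ref{thm:embed} and Fact~\ref{fact:compose}, solving the games $\game_z$ takes at least
\[
\frac{\Qc(f^d)}{2n}\;\ge\;\frac{\gamma^{d+1}M^{(1-\delta)d}}{2n}\;=\;2^{((1-\delta)^2-o(1))k\log k}\;\ge\;(k!)^{1-\eps}
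\]
queries. For the last statement, apply this with $\eps/2$, and observe that $n^{o(\log n)}=(k!)^{o(1)}$ on these games.\qed
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $n=n(k)$ satisfy $n\ge k^2$ and $\log n=o(k\log k)$. The symbolic quantum query complexity of Rabin games with $k$ colours and at most $n$ vertices is
\[
(k!)^{1/2\pm o(1)}\ \text{ if }\log n=o\bigl(\sqrt{k\log k}\bigr),
\qquad
(k!)^{1\pm o(1)}\ \text{ if }\log n=\omega\bigl(\sqrt{k\log k}\bigr).
\]
\end{corollary}

\begin{proof}
The first case combines Theorem~\ref{thm:upper} and Proposition~\ref{prop:grover}. The second combines the lifting algorithm of~\cite{MST24} and Theorem~\ref{thm:lower}.\qed
\end{proof}

\begin{remark}\label{rem:explicit}
Suppose that a quantum algorithm solved \emph{explicit} Rabin games in time $(k!)^{1-\eps}\poly(n)$. By item~3 of Theorem~\ref{thm:embed}, it would evaluate the functions $f^d$ above polynomially faster than their quantum query complexity, on every input described by a circuit of size $(k!)^{o(1)}$. The quantum strong exponential-time hypotheses of Buhrman, Patro and Speelman~\cite{BPS21} exclude gains of this kind for many functions. We do not claim that their hypotheses cover $f^d$.
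\end{remark}

\section{Conclusions, Discussion and Future Work}

Quantum search halves the exponent of $k!$ for Rabin games at the price of a factor $n^{\Theta(\log n)}$, and a symbolic algorithm must pay this price to lower the exponent at all. The lower bound also says something about the role of $k!$ in classical algorithms. If a black-box method reduced every Rabin game to $(k!)^{o(1)}\poly(n)$ searches, each over $(k!)^{1+o(1)}$ efficiently checkable candidates, then Grover's algorithm would contradict Theorem~\ref{thm:lower}. In this sense, Rabin games are harder than the permutation problems used to prove them hard.

Our bounds do not determine the exponent when $\log n$ is a fixed multiple of $\sqrt{k\log k}$. It would also be good to base the explicit version of the lower bound on a standard hypothesis.

Finally, the algorithm uses the fact that a Rabin dominion has a single heavy path. For Muller and Emerson--Lei conditions, both players branch. The lower bound still applies to them, but we do not know whether the upper bound does.

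\newpage
\appendix

\section{Appendix for Section~\ref{sec:dominions}}\label{app:dominions}

\begin{proof}[of Lemma~\ref{lem:sound}]
(a) A play that starts in $T$ is won at once. From $W_\Gamma(X)$, Controller plays her strategy for $(\Gamma,X)$. From $R\cap\CPre(X)$, she plays a move contained in $X$. If the token reaches $X$, she switches to her strategy for $(\Gamma,T)$. All vertices before the switch lie in $R$, and the Rabin condition ignores finite prefixes, so she wins.

(b) Put $T'=T\cup(R'\cap\Good(c)\cap\CPre(Y))$. From a vertex of $Y$, Controller plays her strategy for $(\Gamma/c,T')$. If the token reaches $T'\setminus T$, she plays a move contained in $Y$ and starts again. The token stays in $R'\subseteq R$ until it reaches $T$. Suppose that it never does. If she starts again only finitely often, then the play satisfies the Rabin condition with a colour from $K\setminus\{c\}$. Otherwise it satisfies the condition with $c$.\qed
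\end{proof}

\begin{proof}[of Lemma~\ref{lem:split}]
If $D=\emptyset$, take all three sets empty; then (i) holds. Otherwise let $\sigma$ witness that $D$ is a dominion, and restrict its graph to $D$. List the strongly connected components so that every edge stays in its component or leads to an earlier one.

Let $H$ be the first component at which the cumulative size exceeds $\lfloor p/2\rfloor$, or the last component if there is none. Let $E$ and $F$ be the unions of the earlier and the later components. Then $|E|\le\lfloor p/2\rfloor$ and $|F|\le p-\lfloor p/2\rfloor-1\le\lfloor p/2\rfloor$. The strategy $\sigma$ shows that $E$ and $F$ are dominions for the stated targets. Also, $\sigma(v)\subseteq T\cup E\cup H$ for all $v\in H$.

If $H$ is a single vertex without a self-loop, then (i) holds. Otherwise some path inside $H$ visits all of $H$ infinitely often. It satisfies the Rabin condition with some $c\in K$, so $H\cap\Bad(c)=\emptyset$. An infinite path inside $H\setminus\Good(c)$ satisfies the condition with a colour from $K$, and this colour cannot be $c$. Hence (ii) holds.\qed
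\end{proof}

\section{Appendix for Section~\ref{sec:algorithm}}\label{app:algorithm}

\begin{proof}[of Lemma~\ref{lem:correct}]
We use induction on $p+|K|$. The case $p=0$ is trivial. If $K=\emptyset$, the output is sound by Lemma~\ref{lem:sound}(a). In this case the graph of a dominion is acyclic, so the output contains every dominion. Now let $p\ge1$ and $K\ne\emptyset$. The lemma holds for all calls made by $\Spine$, by induction.

\emph{Termination.} Every pass of $\Spine$ except the last removes a vertex from some $Y_i$, so there are at most $nr+1$ passes. In each pass $T_i\subseteq X_i\subseteq Z_i$ for $i<r$, so $\Spine$ returns a superset of $X$. Hence $\Solve$ changes $X$ at most $n$ times.

\emph{Soundness.} Consider the last pass of $\Spine$, in which $Y_i\subseteq Z_i$ for all $i\in[r]$. We show that $Z_i\subseteq W_{\Gamma_i}(T_i)$ for $i=r,\dots,0$. For $i=r$, this is the soundness of the heavy call. For $i<r$, we have
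\[
Y_{i+1}\subseteq Z_{i+1}\subseteq W_{\Gamma_{i+1}}\bigl(X_i\cup(R_{i+1}\cap\Good(c_{i+1})\cap\CPre(Y_{i+1}))\bigr),
\]
so $Y_{i+1}\subseteq W_{\Gamma_i}(X_i)$ by Lemma~\ref{lem:sound}(b). The soundness of the light calls and Lemma~\ref{lem:sound}(a) now show in turn that $X_i$, $Y_{i+1}$ and $Z_i$ are contained in $W_{\Gamma_i}(T_i)$.

Thus $\Spine$ returns a subset of $W_\Gamma(X)$. By Lemma~\ref{lem:sound}(a), $\Solve$ maintains $X\subseteq W_\Gamma(T)$.

\emph{Completeness.} Let $D_0$ be a $(\Gamma,T)$-dominion of size at most $p$, and put $U_0=T$. For $i=0,\dots,r-1$, apply Lemma~\ref{lem:split} to the $(\Gamma_i,U_i)$-dominion $D_i$, obtaining $E_i,H_i,F_i$.
\begin{itemize}
\item In case (ii), let $c_{i+1}$ be the colour that it provides. Put $D_{i+1}=H_i\setminus\Good(c_{i+1})$ and $U_{i+1}=U_i\cup E_i\cup(H_i\cap\Good(c_{i+1}))$.
\item In case (i), let $c_{i+1}$ be any colour of $\Gamma_i$, and put $D_{i+1}=U_{i+1}=\emptyset$.
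\end{itemize}
We claim that $\Spine(\Gamma,X,p,(c_1,\dots,c_r))\supseteq D_0$ for every $X\supseteq T$. When $\Solve$ stops, this set equals $X$, so the claim completes the proof.

We maintain the invariant that $U_i\cup E_i\cup H_i\subseteq Y_{i+1}$ for every $i$ in case (ii). It holds initially. Consider a pass that starts with the invariant.

In the first loop, we show that $U_i\subseteq T_i$ for increasing $i$. This holds for $i=0$. Given $U_i\subseteq T_i$, the light call finds $E_i$, so $U_i\cup E_i\subseteq X_i$. In case (i), the next line adds $H_i$ to $X_i$, and $U_{i+1}$ is empty. In case (ii), the invariant gives $H_i\subseteq R_{i+1}\cap\CPre(Y_{i+1})$, and so $U_{i+1}\subseteq T_{i+1}$.

In the second loop, we show that $U_i\cup D_i\subseteq Z_i$ for decreasing $i$. For $i=r$, this follows from $U_r\subseteq T_r$ and the completeness of the heavy call. Let $i<r$. In case (ii),
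\[
U_i\cup E_i\cup H_i=U_{i+1}\cup D_{i+1}\subseteq Z_{i+1},
\]
so the update of $Y_{i+1}$ preserves the invariant. In both cases, therefore, $U_i\cup E_i\cup H_i\subseteq X_i\cup Y_{i+1}$. The light call then finds $F_i$, which gives $U_i\cup D_i\subseteq Z_i$. In particular, $D_0\subseteq Z_0$ in every pass.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cost}]
We build a circuit for each pair $(j,p)$. It takes a context with $j$ colours and a target, adds the value of $\Solve$ to an output register, and cleans its workspace. Both loops are run for their maximal number of iterations, which does not change the result. Their polynomially many intermediate values are stored and then uncomputed. The first successful sequence is found by Fact~\ref{fact:search}, with $\eta=2^{-(nk)^{a}}$ for a large constant $a$.

Let $\tau(j,p)\ge1$ be the size of this circuit, counting queries. For $j,p\ge1$ and $r=\min(\ell,j)$, it makes $O(n)$ searches over $j!/(j-r)!$ sequences. Each evaluation of the predicate makes $O(n\ell)$ heavy calls and $O(n\ell^2)$ light calls. So there is $\Lambda=(nk)^{O(1)}$ such that $\tau(0,p)\le\Lambda$, $\tau(j,0)\le\Lambda$, and
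\[
\tau(j,p)\le\Lambda\sqrt{\frac{j!}{(j-r)!}}\;\Bigl(\tau(j-r,p)+\max_{j'\le j}\tau(j',\lfloor p/2\rfloor)\Bigr).
\]
Put $h(0)=0$ and $h(p)=\lfloor\log p\rfloor+1$ for $p\ge1$. We claim that
\[
\tau(j,p)\le\sqrt{j!}\;(2\Lambda)^{\lceil j/\ell\rceil+1}\,\bigl(2\Lambda k^{\ell/2}\bigr)^{h(p)} .
\]
By induction, each term of the recurrence is at most half of this bound. For the heavy term, use $\lceil(j-r)/\ell\rceil=\lceil j/\ell\rceil-1$. For the light term, use $j!/(j-r)!\le k^\ell$ and $h(\lfloor p/2\rfloor)=h(p)-1$. Taking $j=k$ and $p=n$ gives the stated time.

If all searches were exact, the circuit would compute $\Solve$ exactly. Errors in norm add up, so the total error is at most $\eta\,\tau(k,n)$. Since $\log\tau(k,n)=O\bigl((k+\log n)(k\log k+a\log(nk))\bigr)$, this error is below $1/10$ when $a$ is large enough.

The recursion has depth at most $k+\log n+2$. Each level needs $\poly(n,k)$ qubits of its own, and all the calls that it makes reuse one clean workspace. This gives the space bound.\qed
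\end{proof}

\section{Appendix for Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[of Lemma~\ref{lem:hard}]
Fix $s\ge2$ with $s^2/(s+1)^2>1-\delta$. Let $B$ be the largest integer with $s^3B^{s+1}\le M$, and put $N=B^s$. An element of $\mathbb Z/N^s\mathbb Z$ has $s^2$ digits in base $B$.

Index $s^3B^{s+1}$ of the $M$ input bits by the tuples $(h,i,j,a)$, where $h\in[s]$, $i\in[N]$, $j\in[s^2]$ and $a$ is a digit. The remaining bits are unused. For distinct indices $i_1,\dots,i_s$ and elements $y_1,\dots,y_s$ with sum zero, take the pattern
\[
\{(h,\;i_h,\;j,\;j\text{-th digit of }y_h) : h\in[s],\ j\in[s^2]\}.
\]
Its size is $b=s^3$. Let $f$ be the resulting pattern function. There are at most $M^b$ patterns, and they can be listed in polynomial time.

Let $x_1,\dots,x_N$ be an instance of the problem in Fact~\ref{fact:sum}. A \emph{solution} is an ordered tuple of $s$ distinct indices whose entries sum to zero. Given $I_1,\dots,I_s\subseteq[N]$, set the bit $(h,i,j,a)$ to one if $i\in I_h$ and $a$ is the $j$-th digit of $x_i$, and set all other bits to zero. A query to these bits costs two queries to $x$. The patterns that consist of ones correspond bijectively to the solutions in $I_1\times\dots\times I_s$.

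We isolate a solution in the manner of Valiant and Vazirani~\cite{VV86}. Independently for each $h$, choose $e_h$ uniformly from $\{0,\dots,\lceil\log N\rceil\}$, and put each index into $I_h$ with probability $2^{-e_h}$.

Suppose that exactly one tuple of $I_1\times\dots\times I_{h-1}$ is a prefix of a solution. Let $t\ge1$ be the number of indices that extend it to a longer prefix of a solution. If $e_h=\lceil\log t\rceil$, then exactly one of these indices lies in $I_h$ with probability
\[
t2^{-e_h}(1-2^{-e_h})^{t-1}\ge1/6 .
\]
So if a solution exists, then $I_1\times\dots\times I_s$ contains exactly one with probability $\Omega(\log^{-s}N)$. If no solution exists, then $f$ has value $0$ for every choice of the sets.

Make $O(\log^sN)$ independent trials, run an amplified algorithm for $f$ on each, and accept if some run accepts. This solves the sum problem with $\Qc(f)\cdot\poly(\log N)$ queries. By Fact~\ref{fact:sum},
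\[
\Qc(f)\ge N^{s/(s+1)-o(1)}=M^{s^2/(s+1)^2-o(1)},
\]
which is at least $M^{1-\delta}$ for large $M$.\qed
\end{proof}

We now prove Theorem~\ref{thm:embed}. Assume that $f^d(z)$ is defined. A leaf $\nu$ is \emph{true} if $z_\nu=1$. An inner node is \emph{true} if some pattern consists of true children of it. This pattern is then unique, and we call it the node's \emph{true pattern}.

For a true node $\nu$, let $\Cert(\nu)$ be the least set that contains $\nu$ and contains the true pattern of each of its inner nodes. All nodes of $\Cert(\nu)$ are true. If $\nu$ is not the root, then $|\Cert(\nu)|\le1+b+\dots+b^{d-1}\le b^d$.

In the move of a claim with node $\nu$, the \emph{rank} of a loop or link is the position of its good colour in $w(\nu)$. In particular, a $\mu$-link has rank $|w(\mu)|$.

\begin{lemma}\label{lem:complete}
If the root is true, then Controller wins $\game_z$.
\end{lemma}

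\begin{proof}
Let $\mathcal C$ be the set $\Cert$ of the root. For $u\in\code(\mathcal C)$, let $\nu(u)$ be the lexicographically least node of $\mathcal C$ whose code contains $u$. At $u$, Controller plays the claim that consists of $\nu(u)$ and the true patterns of the inner nodes $\mu\preceq\nu(u)$. All its links lead back to $\code(\mathcal C)$.

Consider a play under this strategy. Let $U$ be the set of places that it visits infinitely often, and let $\rho$ be the longest common prefix of the nodes $\nu(u)$ with $u\in U$. Let $t$ be the least rank that occurs infinitely often.

Suppose that $t>|w(\rho)|$. Then every $\nu(u)$ with $u\in U$ properly extends $\rho$. Let $a(u)\in[M]$ be its entry that follows $\rho$. Eventually, every link taken from a place $u$ is a $\mu$-link with $\rho\prec\mu\preceq\nu(u)$. It leads to a place $u'\in U$ in the code of a child $\mu'\in\mathcal C$ of $\mu$. Then $\nu(u')$ is lexicographically at most $\mu'$, and so $a(u')\le a(u)$. Loops do not change the place. Hence $a$ is eventually non-increasing along the play, and is therefore constant on $U$. This contradicts the choice of $\rho$.

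So $t\le|w(\rho)|$. The $t$-th letter $c$ of $w(\rho)$ is good infinitely often. Among the moves played at places of $U$, it is bad only on loops of rank less than $t$, and these occur finitely often. The play therefore satisfies the Rabin condition with $c$.\qed
\end{proof}

For the converse, fix a positional strategy that wins from the start vertex. By (V1), it plays the move of a claim at every reachable place $u$. Fix one such claim, with node $\nu(u)$ and patterns $P^u_\mu$. The depth of $u$ is $|\nu(u)|$. Below, ``links from $u$'' refers to this claim.

\begin{lemma}\label{lem:converse}
Let $\mu$ be a node, and let $\Nc$ be a set of at most $|\mu|Mb^d$ true nodes. Let $Y$ be a nonempty set of reachable places such that, for all $u\in Y$,
\begin{itemize}
\item $\mu\preceq\nu(u)$; and
\item every $\lambda$-link from $u$ with $\mu\preceq\lambda$ leads to $Y\cup\code(\Nc)$.
\end{itemize}
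Then $\mu$ is true, and $\nu(u)\in\Cert(\mu)$ for all $u\in Y$.
\end{lemma}

\begin{proof}
We use downward induction on $|\mu|$. If $\mu$ is a leaf, then $\nu(u)=\mu$ for all $u\in Y$, and $z_\mu=1$ by the definition of a claim.

Let $\mu$ be an inner node. Let $Y^+$ be the set of places in $Y$ of depth greater than $|\mu|$. Form a graph on $Y^+$ whose edges are the $\lambda$-links with $\mu\prec\lambda$ that stay in $Y^+$. List its strongly connected components $Y_1,Y_2,\dots$ so that every edge stays in its component or leads to an earlier one.

\emph{Step 1: the nodes $\nu(u)$ with $u\in Y_j$ lie at or below a single child $\mu_j$ of $\mu$.}
Suppose not. Let $t$ be the first position at which the words $w(\nu(u))$, for $u\in Y_j$, do not all agree. Then $|w(\mu)|<t\le|w(\mu)|+\ell$. Let $C_0$ be the set of their first $t-1$ letters.

Environment can reach $Y_j$ and then traverse, infinitely often, exactly the edges inside $Y_j$ and the loops of rank $t$ at its places. These edges have rank at least $|w(\mu)|+\ell\ge t$. So no colour of $C_0$ is good infinitely often. The loops of rank $t$ at $u$ make every colour outside $C_0$ bad, except the $t$-th letter of $w(\nu(u))$. Two places have different $t$-th letters, so every colour outside $C_0$ is bad infinitely often. Controller loses this play, a contradiction.

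\emph{Step 2: each $\mu_j$ is true, and $\nu(u)\in\Cert(\mu_j)$ for all $u\in Y_j$.}
Let $\Nc'$ be the union of $\Nc$ and the sets $\Cert(\mu')$ for all true children $\mu'$ of $\mu$. It consists of at most $(|\mu|+1)Mb^d\le dMb^d$ true nodes.

We use induction on $j$. For each earlier component, the statement and $u\in\code(\nu(u))$ show that the component lies in $\code(\Nc')$. A $\lambda$-link from $Y_j$ with $\mu_j\preceq\lambda$ leads to a place of depth greater than $|\mu|$ in $Y\cup\code(\Nc)$. If this place is in $Y$, then the link is an edge of our graph. So the link leads to $Y_j\cup\code(\Nc')$. The lemma for $\mu_j$, $\Nc'$ and $Y_j$ now gives the statement. In particular, $Y^+\subseteq\code(\Nc')$.

\emph{Step 3: conclusion.}
Let $u\in Y$ and $\mu'\in P^u_\mu$. The $\mu$-links from $u$ lead to every place of $\code(\mu')$, and these places have depth $|\mu|+1$. Hence
\[
\code(\mu')\subseteq Y^+\cup\code(\Nc)\subseteq\code(\Nc').
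\]
By~\eqref{eq:cover}, $\mu'\in\Nc'$, so $\mu'$ is true. Thus $\mu$ is true, and $P^u_\mu$ is its true pattern.

If $u\notin Y^+$, then $\nu(u)=\mu\in\Cert(\mu)$. If $u\in Y_j$, then $\mu_j\in P^u_\mu$ by the definition of a claim, and so $\nu(u)\in\Cert(\mu_j)\subseteq\Cert(\mu)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:embed}]
There are $(d+1)q^2$ places, and each has $k^2$ loop and link vertices. This gives the bound on $n$.

\emph{Item 1.} One direction is Lemma~\ref{lem:complete}. For the other, use Fact~\ref{fact:positional}, and apply Lemma~\ref{lem:converse} to the root, with $\Nc=\emptyset$ and $Y$ the set of all reachable places.

\emph{Item 2.} Only the moves at places $u$ of depth $d$ depend on $z$. If $X$ contains a void move at $u$, then $u\in\CPre(X)$. Otherwise, by (V2), at most one leaf $\nu$ has $\Loops(w(\nu),u)\subseteq X$. This leaf is determined by $X$ and $u$, and $z_\nu$ is the only bit needed to decide whether $u\in\CPre(X)$. We query at most $n$ bits, write down the answer, and query them again to erase them.

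\emph{Item 3.} For each place $u$, we construct a monotone circuit that decides whether $u\in\CPre(X)$. Its inputs are the bits $[v\in X]$ for the loop and link vertices $v$. We then replace the moves at $u$ by this circuit. Disjunctions become uncoloured vertices of Controller, and conjunctions become uncoloured vertices of Environment. From $u$, Controller can force the token to leave the circuit into $X$ exactly when $X$ contains a move of $u$. So positional winning strategies translate in both directions, and the winner is unchanged.

The circuit is the disjunction of a test for void moves and a test for claims. The latter needs to be correct only when $X$ contains no void move at $u$, so assume this. Let $u$ have depth $i$, and put $L=1+\ell i$. For $t\le L$ and $c\in C$, define
\[
y_{t,c}=\bigwedge_{t'<t}\,\bigvee_{c'\ne c}y_{t',c'}\;\wedge\;\bigwedge_{c'\ne c}\Bigl([\lab{c>c',u}\in X]\vee\bigvee_{t'<t}y_{t',c'}\Bigr).
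\]
By (V2) and induction on $t$, the bit $y_{t,c}$ is one exactly when some word $w$ of $t$ distinct colours ends in $c$ and has $\Loops(w,u)\subseteq X$. The circuit requires $\bigvee_cy_{L,c}$. When this holds, the bits $y_{t,c}$ spell out the unique such word of length $L$. Their negations are then available monotonically, as $\bigvee_{c'\ne c}y_{t,c'}$.

It remains to check four conditions:
\begin{itemize}
\item the word is $w(\nu)$ for some node $\nu$;
\item $u\in\code(\nu)$;
\item if $\nu$ is a leaf, then $\mathcal Z(\nu)=1$;
\item for each inner node $\mu\preceq\nu$, some admissible pattern has all its $\mu$-links in $X$.
\end{itemize}
There are at most $M^b\le n^b$ patterns. So these conditions have a circuit of size $\poly(n,|\mathcal Z|)$, in which negations are applied only to functions of the word. Pushing the negations to the bits $y_{t,c}$ makes this circuit monotone and at most doubles its size.\qed
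\end{proof}

\end{document}
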